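# Inference in exponential GARCH models of any order under local invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an asymptotically normal estimator of the parameters of an EGARCH$(p,q)$ sequence whose innovation law is unknown. Likelihood theory for this model has been confined to $p=q=1$, under sign restrictions and a contraction condition which fails at ordinary parameter values. We require instead that one Lyapunov exponent be negative, at the true parameter only. The gradient of the log-volatility is a Random Coefficient AutoRegressive (RCA) sequence, whose variance may be infinite. By self-weighting it, we obtain a Gaussian limit and studentised statistics which need no knowledge of its moments. When the variance is finite, our estimator attains the covariance matrix of Gaussian quasi maximum likelihood. The whole log-volatility path is recovered with a polylogarithmic cumulative error. We also show that the usual quasi maximum likelihood estimator can be inconsistent under our assumptions, and that, in first order models, our condition is necessary for the volatility filter to forget its initial value exponentially fast.

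*Mathematics Subject Classification.* Primary 62M10; Secondary 62F12.

*Keywords.* EGARCH, invertibility, Lyapunov exponent, Random Coefficient AutoRegression, self-weighted estimation.

## 1. Introduction

This paper is concerned with estimating the parameters of an EGARCH$(p,q)$ sequence

$$
y_i=e^{h_i/2}\epsilon_i,\qquad h_i=\omega_0+\sum_{j=1}^p\beta_{0,j}h_{i-j}+\sum_{j=1}^q\big(\gamma_{0,j}\epsilon_{i-j}+\delta_{0,j}|\epsilon_{i-j}|\big),\tag{1.1}
$$

where $p,q\ge1$ and $y_1,\dots,y_N$ are observed. The innovations $\epsilon_i$ are independent and identically distributed with $E\epsilon_0^2=1$, and their law is unknown.

Model (1.1) goes back to Nelson (1991). It needs no positivity constraints, it lets good and bad news act differently, and its stationarity condition is that of a linear autoregression. It has become one of the standard volatility models, and it is routinely fitted by Gaussian Quasi Maximum Likelihood (QML).

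The theory behind this practice is limited. To evaluate the likelihood, $h_i$ must be rebuilt from the data by substituting $\epsilon_i=y_ie^{-h_i/2}$ in (1.1). The resulting recursion, the *filter*, is not Lipschitz, and it is hard to show that it forgets its initial value, i.e. that the model is *invertible*. For $p=q=1$, Straumann and Mikosch (2006) prove consistency under a uniform contraction condition, and Straumann (2005) proves asymptotic normality when $\beta=0$. The closest result to ours is that of Wintenberger (2013). He takes $p=q=1$ and restricts the estimator to parameters with $0\le\beta<1$, $\delta\ge|\gamma|$ and

$$
E\ln\max\Big\{\beta,\ \tfrac12(\gamma y_0+\delta|y_0|)e^{-\omega/(2(1-\beta))}-\beta\Big\}<0.\tag{1.2}
$$

He obtains asymptotic normality if, in addition, $E\epsilon_0^4<\infty$ and

$$
E\big(\beta_0-\tfrac12\gamma_0\epsilon_0-\tfrac12\delta_0|\epsilon_0|\big)^2<1.\tag{1.3}
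$$

Blasques et al. (2018) extend this approach to other observation-driven models. Zaffaroni (2009) and Hafner and Linton (2017) avoid invertibility by working with the second order properties of $\ln y_i^2$. Their estimators do not use the likelihood, and they link those properties to $(\gamma,\delta)$ through moments of the innovation law.

In contrast, to the best of our knowledge, no likelihood-based estimator is known to be asymptotically normal for higher orders, for $\delta_0<|\gamma_0|$, or beyond contraction conditions such as (1.2); see also Francq et al. (2013) and Martinet and McAleer (2018). The natural condition is *local* invertibility, i.e. a negative Lyapunov exponent for the filter linearised along the true path (Chan and Tong, 2010; Sorokin, 2011). However, this says nothing about the filter at other parameters, or at distant initial values, where it may be chaotic or explode. Whether it suffices for inference has remained open.

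*Contribution of this paper*

We show that it does. Our starting point is the treatment of RCA sequences by Horváth and Trapani (2021), who use the weights of Schick (1996). Dividing the estimating equation by one plus the squared regressor makes its coefficients bounded. Gaussian limits then require no moments of the sequence, and the times at which an approximation fails need only be counted. We apply this idea to the gradient of the log-volatility, which is an unobserved RCA sequence.

We make three contributions. First, under local invertibility alone, we estimate the parameter at the rate $N^{-1/2}$ up to logarithms, and the path $h_1,\dots,h_N$ with a polylogarithmic cumulative error. The orders and the signs of the coefficients are arbitrary, and no constraint is placed on the candidate parameters. Second, one self-weighted scoring step yields an asymptotically normal estimator, with a feasible studentisation, whether or not (1.3) holds. When the gradient has finite variance, the weighting costs nothing asymptotically. Third, we show that the usual QML estimator can be inconsistent under local invertibility, so that some modification of it is unavoidable.

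Several other ingredients are known. Taking one step from a discretised estimator is due to Le Cam (1960), and the exponential bound over a finite set of candidates follows Barron and Cover (1991). Self-weighting for heavy tails was developed by Ling (2005). Robust fitting of log-squares, and rescaling after a non-Gaussian fit, appear for GARCH models in Peng and Yao (2003) and Francq et al. (2011).

Section 2 defines the estimator and Section 3 gives its asymptotics. Section 4 contains the negative results, and Section 5 some final comments. Technical lemmas and proofs are in Appendices A and B.

NOTATION. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\preceq$ for the positive semidefinite order, and $\overset{\mathcal D}{\to}$ for convergence in distribution. Throughout, $\mathcal F_i=\sigma(\epsilon_j,j\le i)$ and $L=\ln N$. We write $Y_N=\widetilde O(a_N)$ if $P\{|Y_N|\le L^ca_N\}\to1$ for some constant $c$. The positive constants $c$, $C$ do not depend on $N$ and may differ between occurrences.

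## 2. The estimator

Let $\theta=(\omega,\beta,\gamma,\delta)\in\mathbb R^d$, with $d=1+p+2q$, and let $r=\max(p,q)$. We pad $\beta,\gamma,\delta$ with zeros to vectors in $\mathbb R^r$. Let $\mathbf e$ be the first unit vector of $\mathbb R^r$, and let $T$ be the shift $T(x_1,\dots,x_r)'=(x_2,\dots,x_r,0)'$. Define the $r\times d$ matrix $\Phi(g,z)$ by

$$
\Phi(g,z)\theta=\omega\mathbf e+\beta g+\gamma z+\delta|z|.
$$

With $\Phi_i=\Phi(h_i,\epsilon_i)$, model (1.1) can be written as

$$
H_{i+1}=TH_i+\Phi_i\theta_0,\qquad h_i=\mathbf e'H_i.\tag{2.1}
$$

We treat the initial state as unknown. For $\xi=(\theta,x)\in\mathbb R^{d+r}$, the filter is

$$
G_1=x,\qquad G_{i+1}=TG_i+\Phi(g_i,z_i)\theta,\qquad g_i=\mathbf e'G_i,\qquad z_i=y_ie^{-g_i/2}.\tag{2.2}
$$

We write $g_i(\xi)$, $z_i(\xi)$, etc. when needed. At $\xi_0=(\theta_0,H_1)$ we have $g_i=h_i$ and $z_i=\epsilon_i$.

The filter is closed under changes of scale. For real $b$, let $\tau_b$ be the affine map

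$$
\tau_b\xi=\Big(\omega+b\big(1-\textstyle\sum_j\beta_j\big),\ \beta,\ e^{b/2}\gamma,\ e^{b/2}\delta,\ x+b\mathbf f\Big),
$$

where $\mathbf f_1=1$ and $\mathbf f_j=\sum_{l\ge j}\beta_l$ for $j\ge2$. Substitution in (2.2) gives

$$
g_i(\tau_b\xi)=g_i(\xi)+b.\tag{2.3}
$$

The Jacobian of the map $G_i\mapsto G_{i+1}$ is

$$
A_i(\xi)=T+\big(\beta-\tfrac12\gamma z_i-\tfrac12\delta|z_i|\big)\mathbf e'.
$$

The matrices $A_i=A_i(\xi_0)$ depend on $\epsilon_i$ only, so they are independent and identically distributed. Along the true path, the derivative with respect to $\theta$ obeys

$$
V_{i+1}=A_iV_i+\Phi_i,\qquad v_i=V_i'\mathbf e.\tag{2.4}
$$

We take the stationary solution, which exists under the assumptions below. Let

$$
U_i=(1,h_{i-1},\dots,h_{i-p},\epsilon_{i-1},\dots,\epsilon_{i-q},|\epsilon_{i-1}|,\dots,|\epsilon_{i-q}|)'.
$$

Since $T^r=0$, equation (2.4) gives

$$
v_i=\sum_{j=1}^r\big(\beta_{0,j}-\tfrac12\gamma_{0,j}\epsilon_{i-j}-\tfrac12\delta_{0,j}|\epsilon_{i-j}|\big)v_{i-j}+U_i.\tag{2.5}
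$$

Thus the gradient $v_i$ is an RCA$(r)$ sequence. Following the RCA literature, we replace it in the score by

$$
\psi(v)=\frac{v}{1+|v|^2/K^2},
$$

where $K=K_N$ is any non-random sequence with $1\le K\le L$. We also set

$$
m=\lceil L^2\rceil,\qquad \pi_N=e^{-L^2},\qquad u_N=N^{1/2}e^{-L^{1/2}}.
$$

*Step 1 (fit at finite precision).* Let $\mathcal G_N=\pi_N\mathbb Z^{d+r}\cap[-L,L]^{d+r}$ and $\ell(x)=\ln\cosh(x/2)$, and define

$$
\mathcal L_N(\xi)=\sum_{i=1}^N\ell\big(\ln y_i^2-g_i(\xi)\big).
$$

Up to terms free of $\xi$, this is minus the Cauchy quasi log-likelihood. Choose any $\xi^\sharp\in\mathcal G_N$ with $\mathcal L_N(\xi^\sharp)\le\min_{\mathcal G_N}\mathcal L_N+L^2$.

*Step 2 (rescale).* Let $\tilde b$ be a point of $\{j/N: j\in\mathbb Z,\ |j|\le NL\}$ closest to

$$
\ln\Big(\frac1N\sum_{i=1}^N\min\{z_i^2(\xi^\sharp),u_N\}\Big),
$$

and put $\tilde\xi=(\tilde\theta,\tilde x)=\tau_{\tilde b}\xi^\sharp$. A tilde will denote evaluation at $\tilde\xi$.

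*Step 3 (self-weighted scoring).* For each $i$, start from $W_l=0$ at $l=\max(1,i-m)$, run

$$
W_{l+1}=A_l(\xi)W_l+\Phi(g_l(\xi),z_l(\xi)),\tag{2.6}
$$

and set $v_i(\xi)=W_i'\mathbf e$. With $\tilde s_i=\min\{\tilde z_i^2,u_N\}$, our estimator is

$$
\widehat\theta_N=\tilde\theta+\widetilde J^{-1}\frac1N\sum_{i=1}^N\psi(\tilde v_i)(\tilde s_i-1),\qquad \widetilde J=\frac1N\sum_{i=1}^N\psi(\tilde v_i)\tilde v_i'.\tag{2.7}
$$

If $\widetilde J$ is singular we set $\widehat\theta_N=\tilde\theta$. Apart from the weights and the truncations, (2.7) is one Fisher scoring step for the Gaussian quasi likelihood.

## 3. Inference under local invertibility

We begin with the conditions on the innovations and on the true parameter.

**Assumption 3.1.** (i) The $\epsilon_i$ are independent and identically distributed, with $E\epsilon_0^2=1$ and $E|\epsilon_0|^\nu<\infty$ for some $\nu>4$; (ii) $E|\epsilon_0|^{-\nu'}<\infty$ for some $\nu'>0$; (iii) the covariance matrix of $(\epsilon_0,|\epsilon_0|)$ is nonsingular.

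Part (ii) holds if $\epsilon_0$ has a density which is bounded near zero. Part (iii) implies that $\mu=E\epsilon_0^4-1>0$. Let

$$
\mathcal B(t)=1-\sum_j\beta_{0,j}t^j,\qquad\mathcal C(t)=\sum_j\gamma_{0,j}t^j,\qquad\mathcal D(t)=\sum_j\delta_{0,j}t^j.
$$

**Assumption 3.2.** (i) $\mathcal B$ has no zero in the closed unit disc, and $h_i$ is the stationary solution of (1.1); (ii) no point is a zero of all three of $\mathcal B,\mathcal C,\mathcal D$, and $(\beta_{0,p},\gamma_{0,q},\delta_{0,q})\ne0$.

These are the usual stationarity and identification conditions. Our only invertibility requirement concerns the top Lyapunov exponent

$$
\lambda=\inf_{n\ge1}\frac1nE\ln\|A_n\cdots A_1\|.
$$

**Assumption 3.3.** $-\infty\le\lambda<0$.

When $p=q=1$, we have $\lambda=E\ln|\beta_0-\frac12\gamma_0\epsilon_0-\frac12\delta_0|\epsilon_0||$. Each of (1.2) and (1.3), on its own, implies $\lambda<0$: the first because its integrand at $\theta_0$ dominates $\ln|A_0|$, the second by Jensen's inequality.

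The gain over (1.2) is substantial. Let $w(\epsilon)=\gamma_0\epsilon+\delta_0|\epsilon|$. Since $\max\{\beta,t-\beta\}\ge t/2$, the left hand side of (1.2) at $\theta_0$ is at least

$$
E\ln\frac{w(\epsilon_0)}4+\frac{Ew(\epsilon_0)}{2(1-\beta_0)}.
$$

For standard normal innovations and $(\beta_0,\gamma_0,\delta_0)=(0.99,0,0.2)$, this exceeds $4$, whereas $EA_0^2<0.84$.

Our first result concerns Steps 1 and 2. Let $\varphi(x)=\min(x^2,|x|)$.

**Theorem 3.1.** *Suppose that Assumptions 3.1–3.3 are satisfied. Then*

*(i) $\sum_{i=1}^N\varphi(\tilde g_i-h_i)=\widetilde O(1)$;*

*(ii) $|\tilde\theta-\theta_0|=\widetilde O(N^{-1/2})$.*

The grid contains parameters at which the filter is explosive or chaotic, and nothing is assumed about them. What matters is that the grid is fine enough to contain a point whose output follows the true path up to time $N$, while the logarithm of its size is only $O(L^2)$.

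We now turn to $\widehat\theta_N$. Define

$$
J_N=E\psi(v_0)v_0',\qquad I_N=E\psi(v_0)\psi(v_0)',\qquad\Omega_N=\mu J_N^{-1}I_NJ_N^{-1}.
$$

These matrices depend on $N$ only through $K$.

**Theorem 3.2.** *Suppose that Assumptions 3.1–3.3 are satisfied. Then $\Omega_N$ is positive definite, $\sup_N\|\Omega_N\|<\infty$, and*

$$
N^{1/2}(\widehat\theta_N-\theta_0)=J_N^{-1}N^{-1/2}\sum_{i=1}^N\psi(v_i)(\epsilon_i^2-1)+\widetilde O\big(e^{-L^{1/2}}\big).\tag{3.1}
$$

*Moreover,*

$$
N^{1/2}\Omega_N^{-1/2}(\widehat\theta_N-\theta_0)\overset{\mathcal D}{\to}\mathcal N(0,\mathrm{Id}_d).
$$

No moment of $v_i$ is assumed. We estimate $\Omega_N$ by $\widehat\Omega_N=\tilde\mu\widetilde J^{-1}\widetilde I\widetilde J^{-1}$, where

$$
\tilde\mu=\frac1N\sum_{i=1}^N(\tilde s_i-1)^2,\qquad\widetilde I=\frac1N\sum_{i=1}^N\psi(\tilde v_i)\psi(\tilde v_i)'.
$$

**Corollary 3.1.** *Under the conditions of Theorem 3.2, $\Omega_N^{-1/2}\widehat\Omega_N\Omega_N^{-1/2}\to\mathrm{Id}_d$ in probability. Hence, for every $a\neq0$,*

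$$
\frac{N^{1/2}a'(\widehat\theta_N-\theta_0)}{(a'\widehat\Omega_Na)^{1/2}}\overset{\mathcal D}{\to}\mathcal N(0,1),\qquad N(\widehat\theta_N-\theta_0)'\widehat\Omega_N^{-1}(\widehat\theta_N-\theta_0)\overset{\mathcal D}{\to}\chi^2_d.
$$

**Corollary 3.2.** *If, in addition, $K\to\infty$ and $E|v_0|^2<\infty$, then, with $J=Ev_0v_0'$,*

$$
N^{1/2}(\widehat\theta_N-\theta_0)=J^{-1}N^{-1/2}\sum_{i=1}^Nv_i(\epsilon_i^2-1)+o_P(1)\overset{\mathcal D}{\to}\mathcal N(0,\mu J^{-1}).
$$

The limit in Corollary 3.2 is the classical QML limit. For normal innovations, $\mu J^{-1}$ is the inverse of the Fisher information. Thus, with $K=L$, the same procedure is valid whenever $\lambda<0$, and it matches QML whenever the QML covariance matrix is defined.

When $p=q=1$, the condition $E|v_0|^2<\infty$ is equivalent to (1.3). Sufficiency follows from (2.4) and Minkowski's inequality. Conversely, the first coordinate $x_i$ of $v_i$ solves $x_{i+1}=A_ix_i+1$. If it is square integrable, then $Ex_0\ne0$ and

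$$
(1-EA_0^2)\operatorname{Var}x_0=\operatorname{Var}(A_0)(Ex_0)^2>0.
$$

Theorem 3.2 therefore goes beyond (1.3) as well as (1.2).

## 4. Two negative results

The usual QML estimator fixes the initial state $x$ and minimises

$$
\mathcal Q_N(\theta)=\sum_{i=1}^N\big(g_i(\theta,x)+y_i^2e^{-g_i(\theta,x)}\big)
$$

over a compact set $\Theta$. Local invertibility does not make it consistent.

**Theorem 4.1.** *Let $p=q=1$, let $\epsilon_0$ be standard normal, and let $h_i$ be stationary with $-1<\beta_0<0$ and $\delta_0>|\gamma_0|$. Suppose that $\Theta$ contains $\theta_0$ and a point with $\gamma=\delta=0$ and $|\beta|<1$. For every $x$, there are a neighbourhood $\mathcal U$ of $\theta_0$ and an event of positive probability on which, for all large $N$, no minimiser of $\mathcal Q_N$ lies in $\mathcal U$.*

For example, $\theta_0=(0,-1/2,0,1/2)$ has $EA_0^2<0.52$. It satisfies Assumptions 3.1–3.3 and (1.3), so Corollary 3.2 applies, yet the usual estimator is inconsistent.

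The next result shows that, in first order models, Assumption 3.3 is the weakest condition under which the filter forgets its initial value exponentially fast. Related results for $\lambda>0$ are in Sorokin (2011).

**Theorem 4.2.** *Let $p=q=1$, suppose that Assumptions 3.1 and 3.2(i) are satisfied, and let $\lambda\ge0$. With probability one, for all but countably many $x$,*

$$
\limsup_{i\to\infty}\ i^{-1}\ln|g_i(\theta_0,x)-h_i|\ge0.
$$

## 5. Discussion and conclusions

We have shown that local invertibility at the true parameter is enough for Gaussian inference in EGARCH models of any order. Two devices replace the usual contraction argument. A fit at finite precision, with the initial state estimated, recovers the volatility path without any control of the filter at other parameters. Self-weighting of the RCA gradient then neutralises the rare stretches over which the filter amplifies errors.

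Our results have limits. They do not cover $\lambda\ge0$. Assumption 3.1 asks for slightly more than four moments, and for a small negative moment. Step 1 is a global search over $\exp(O(L^2))$ points; an approximate minimiser suffices, but we give no guarantee for a particular search algorithm, and we have not studied finite sample performance. Finally, Theorem 4.1 concerns $\beta_0<0$, and does not exclude that the usual estimator is consistent in parts of the region $\beta_0\ge0$ where (1.2) fails.

## References

Barron, A. R. and T. M. Cover (1991). Minimum complexity density estimation. *IEEE Transactions on Information Theory* 37, 1034–1054.

Berkes, I., L. Horváth and P. Kokoszka (2003). GARCH processes: structure and estimation. *Bernoulli* 9, 201–227.

Blasques, F., P. Gorgi, S. J. Koopman and O. Wintenberger (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electronic Journal of Statistics* 12, 1019–1052.

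Chan, K.-S. and H. Tong (2010). A note on the invertibility of nonlinear ARMA models. *Journal of Statistical Planning and Inference* 140, 3709–3714.

Francq, C., G. Lepage and J.-M. Zakoïan (2011). Two-stage non Gaussian QML estimation of GARCH models and testing the efficiency of the Gaussian QMLE. *Journal of Econometrics* 165, 246–257.

Francq, C., O. Wintenberger and J.-M. Zakoïan (2013). GARCH models without positivity constraints: exponential or log GARCH? *Journal of Econometrics* 177, 34–46.

Freedman, D. A. (1975). On tail probabilities for martingales. *The Annals of Probability* 3, 100–118.

Hafner, C. M. and O. Linton (2017). An almost closed form estimator for the EGARCH model. *Econometric Theory* 33, 1013–1038.

Hall, P. and C. C. Heyde (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Horváth, L. and L. Trapani (2021). Changepoint detection in random coefficient autoregressive models. arXiv:2104.13440.

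Le Cam, L. (1960). Locally asymptotically normal families of distributions. *University of California Publications in Statistics* 3, 37–98.

Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. *Journal of the Royal Statistical Society B* 67, 381–393.

Martinet, G. G. and M. McAleer (2018). On the invertibility of EGARCH(p,q). *Econometric Reviews* 37, 824–849.

Nelson, D. B. (1991). Conditional heteroskedasticity in asset returns: a new approach. *Econometrica* 59, 347–370.

Peng, L. and Q. Yao (2003). Least absolute deviations estimation for ARCH and GARCH models. *Biometrika* 90, 967–975.

Schick, A. (1996). $\sqrt n$-consistent estimation in a random coefficient autoregressive model. *Australian Journal of Statistics* 38, 155–160.

Sorokin, A. (2011). Non-invertibility in some heteroscedastic models. arXiv preprint.

Straumann, D. (2005). *Estimation in Conditionally Heteroscedastic Time Series Models*. Springer.

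Straumann, D. and T. Mikosch (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. *The Annals of Statistics* 34, 2449–2495.

Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scandinavian Journal of Statistics* 40, 846–867.

Zaffaroni, P. (2009). Whittle estimation of EGARCH and other exponential volatility models. *Journal of Econometrics* 151, 190–200.

## Appendix A. Technical lemmas

Assumptions 3.1–3.3 are in force throughout this appendix. We first collect some elementary facts. Let

$$
\Pi_{i,j}=A_{i-1}\cdots A_j\quad(j<i),\qquad\Pi_{i,i}=\mathrm{Id}_r.
$$

For a candidate $\xi$, put $\Delta=\theta-\theta_0$, $S_i=G_i-H_i$ and $D_i=g_i-h_i$. Then $z_i=\epsilon_ie^{-D_i/2}$. For non-random $\xi$, both $D_i$ and $v_i(\xi)$ are $\mathcal F_{i-1}$-measurable. Subtracting (2.1) from (2.2) gives

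$$
S_{i+1}=A_iS_i+\Phi_i\Delta+R_i,\tag{A.1}
$$

where, with $w(\epsilon)=\gamma_0\epsilon+\delta_0|\epsilon|\in\mathbb R^r$,

$$
R_i=\big(\Phi(g_i,z_i)-\Phi_i\big)\Delta+w(\epsilon_i)\big(e^{-D_i/2}-1+D_i/2\big).
$$

Hence, whenever $|D_i|\le1$,

$$
\begin{aligned}
|R_i|&\le C(1+|\epsilon_i|)\,|D_i|\,(|D_i|+|\Delta|),\\
\|\Phi(g_i,z_i)-\Phi_i\|+\|A_i(\xi)-A_i\|&\le C(1+|\epsilon_i|)(|D_i|+|\Delta|).
\end{aligned}\tag{A.2}
$$

The Jacobian of $\psi$ has norm at most $(1+|v|^2/K^2)^{-1}$. It follows that

$$
|\psi(v)|\le K/2,\qquad\|\psi(v)v'\|\le K^2,\tag{A.3}
$$

that $\psi$ is $1$-Lipschitz, and that $\psi(v)v'$ and $\psi(v)\psi(v)'$ are $K$-Lipschitz. Finally, $\nu>4$ gives $Nu_N^{-\nu/2}\to0$, so that

$$
\max_{i\le N}\epsilon_i^2=o_P(u_N).\tag{A.4}
$$

**Lemma A.1.** *There are $\kappa\in(0,1]$ and $\varrho\in(0,1)$ such that $E\|\Pi_{i,j}\|^\kappa\le C\varrho^{i-j}$. The series $V_i=\sum_{j<i}\Pi_{i,j+1}\Phi_j$ converges almost surely, solves (2.4), and satisfies $E\|V_i\|^\kappa<\infty$. If $F(v)$ is either $\psi(v)v'$ or $\psi(v)\psi(v)'$, then*

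$$
\frac1N\sum_{i=1}^NF(v_i)-EF(v_0)=\widetilde O(N^{-1/2}).
$$

*Proof.* The first claim uses a standard argument (cf. Berkes et al., 2003). Choose $n$ with $E\ln\|\Pi_{n,0}\|<0$. As $\kappa\downarrow0$, $(E\|\Pi_{n,0}\|^\kappa-1)/\kappa$ decreases to $E\ln\|\Pi_{n,0}\|$. Thus $E\|\Pi_{n,0}\|^\kappa<1$ for some $\kappa\le1$, and the claim follows from independence and submultiplicativity.

By Assumption 3.2(i), $B=T+\beta_0\mathbf e'$ has spectral radius less than one, and

$$
H_i=\sum_{j\ge1}B^{j-1}\big(\omega_0\mathbf e+w(\epsilon_{i-j})\big).
$$

In particular $E|h_0|^\nu<\infty$. Since $\Pi_{i,j+1}$ is independent of $\mathcal F_j$, and $t\mapsto t^\kappa$ is subadditive, the statements on $V_i$ follow.

Now truncate the series for $V_i$, and the series for each $h_j$ in it, after $m$ terms. This gives a stationary sequence $v_i^*$, a function of $\epsilon_{i-1},\dots,\epsilon_{i-2m}$, with $E|v_i-v_i^*|^\kappa\le C\varrho^m$ after enlarging $\varrho$ if necessary. As $F$ is bounded by $K^2$ and $K$-Lipschitz,

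$$
E\|F(v_i)-F(v_i^*)\|\le CK^2\varrho^m=o(N^{-1}).
$$

The sequence $F(v_i^*)$ is $2m$-dependent, so each entry of its average has variance at most $CK^4m/N$. Chebyshev's inequality completes the proof. ∎

**Lemma A.2.** *If $a\neq0$, then neither $a'U_0$ nor $a'v_0$ vanishes almost surely. Consequently, $c\,\mathrm{Id}_d\preceq I_N\preceq J_N\preceq K^2\mathrm{Id}_d$.*

*Proof.* Suppose that $a'U_i=0$ almost surely. Arrange the coefficients of the lags of $h$, $\epsilon$ and $|\epsilon|$ in polynomials $a_1,a_2,a_3$. These have no constant terms, and degrees at most $p,q,q$. Expand $a'U_i$ as a moving average in $(\epsilon_j,|\epsilon_j|)$. Its variance is zero, so by Assumption 3.1(iii) all its coefficients vanish. This means that

$$
a_1\mathcal C+a_2\mathcal B=0,\qquad a_1\mathcal D+a_3\mathcal B=0.
$$

Since $\mathcal B,\mathcal C,\mathcal D$ have no common zero, Bézout's identity shows that $\mathcal B$ divides $a_1$. Thus $a_1=Q\mathcal B$, $a_2=-Q\mathcal C$ and $a_3=-Q\mathcal D$ for a polynomial $Q$ with $Q(0)=0$. If $Q\ne0$, comparing degrees gives $\beta_{0,p}=\gamma_{0,q}=\delta_{0,q}=0$, which is excluded. Hence $a_1=a_2=a_3=0$, and then $a=0$.

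If $a'v_0=0$ almost surely, stationarity and (2.5) give $a'U_0=0$ almost surely, so again $a=0$. Finally, $I_N$ is nondecreasing in $K$, and we have just shown that it is positive definite at $K=1$. The other inequalities follow from the definition of $\psi$. ∎

The next lemma is where local invertibility enters Step 1.

**Lemma A.3.** *With probability tending to one, $\max_{i\le N}|D_i(\xi)|\le1/N$ for all $\xi$ with $|\xi-\xi_0|\le\pi_N^{1/2}$.*

*Proof.* By Lemma A.1 and Markov's inequality, with probability tending to one,

$$
\|\Pi_{i,j}\|\le N^{3/\kappa}\quad\text{and}\quad|\epsilon_i|+|h_i|\le N\qquad\text{for all }1\le j\le i\le N.
$$

Let $t=\pi_N^{1/2}$, which is smaller than any power of $1/N$ for large $N$. We have $|S_1|\le t$ and $|\Delta|\le t$. Suppose that $|S_j|\le t^{2/3}$ for all $j<i$. Iterating (A.1) and using (A.2),

$$
|S_i|\le N^{3/\kappa}\big(t+CN^2t+CN^2t^{4/3}\big)\le t^{2/3}
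$$

for large $N$. The result follows by induction. ∎

The function $b\mapsto E\ell(\ln\epsilon_0^2-b)$ is finite, tends to infinity with $|b|$, and has a continuous positive second derivative. Let $b_0$ be its minimiser, and put

$$
\zeta_i=\ln\epsilon_i^2-b_0,\qquad Y_i(x)=\ell(\zeta_i-x)-\ell(\zeta_i).
$$

**Lemma A.4.** *There are $a,c>0$ such that $Ee^{-aY_0(x)}\le e^{-c\varphi(x)}$ for all real $x$.*

*Proof.* From $|x|/2-\ln2\le\ell(x)\le|x|/2$ we get $Y_0(x)\ge|x|/2-|\zeta_0|-\ln2$. By Assumption 3.1, $M=Ee^{a_0|\zeta_0|}<\infty$ for some $a_0>0$. Jensen's inequality gives $Ee^{a|\zeta_0|}\le M^{a/a_0}$ for $a\le a_0$. Hence there is an $x_0$, not depending on $a$, such that

$$
Ee^{-aY_0(x)}\le e^{-a|x|/4}\qquad\text{for }|x|\ge x_0.
$$

For $|x|\le x_0$ we have $EY_0(x)\ge c_1x^2$ with some $c_1>0$, and $|Y_0(x)|\le|x|/2$. By Hoeffding's lemma,

$$
Ee^{-aY_0(x)}\le\exp(-ac_1x^2+a^2x^2/8).
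$$

Now take $a=\min(a_0,4c_1)$. ∎

Let $\Xi_N$ be the set of all $\tau_b\xi$ with $\xi\in\mathcal G_N$ and $b$ in the grid of Step 2. This set is non-random, it contains $\tilde\xi$, and the logarithm of its cardinality is $O(L^2)$.

**Lemma A.5.** *For $\xi\in\Xi_N$, let $a_i(\xi)$ be $\mathcal F_{i-1}$-measurable with $|a_i(\xi)|\le1$. If $\sum_{i\le N}a_i^2(\tilde\xi)=\widetilde O(N^{1-\alpha})$ for some $\alpha>0$, then*

$$
\sum_{i=1}^Na_i(\tilde\xi)(\epsilon_i^2-1)=\widetilde O(u_N).
$$

*Proof.* Let $e_i=\epsilon_i^21\{\epsilon_i^2\le u_N\}$. By (A.4), $e_i=\epsilon_i^2$ for all $i\le N$ with probability tending to one. Also,

$$
N|Ee_0-1|\le CNu_N^{1-\nu/2}=o(u_N).
$$

It therefore suffices to bound $M_N(\xi)=\sum_{i\le N}a_i(\xi)(e_i-Ee_0)$ at $\tilde\xi$.

Freedman (1975) proves that a martingale starting at zero, with increments bounded by $u$ and predictable variation $\langle M\rangle$, satisfies

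$$
P\{|M_N|\ge x,\ \langle M\rangle_N\le y\}\le2\exp\big(-x^2/(2y+2ux)\big).
$$

With $u=u_N$, $x=L^3u_N$ and $y=u_N^2$, the bound is at most $2e^{-L^3/4}$. Its sum over $\Xi_N$ tends to zero. Finally, at $\tilde\xi$ the predictable variation is at most $E\epsilon_0^4\sum_ia_i^2(\tilde\xi)=o_P(u_N^2)$. ∎

The last lemma shows that the linearisation is accurate outside a polynomially small fraction of the sample. It uses Theorem 3.1, whose proof does not depend on it.

**Lemma A.6.** *Let $\alpha=\kappa/20$. There is a random set $\mathcal R\subset\{1,\dots,N\}$, omitting $\widetilde O(N^{1-\alpha})$ indices, such that*

$$
\max_{i\in\mathcal R}\big(|\tilde v_i-v_i|+|\widetilde D_i|\big)=\widetilde O(N^{-1/4}),\qquad\max_{i\in\mathcal R}|\widetilde D_i-\tilde v_i'\widetilde\Delta|=\widetilde O(N^{-3/4}).
$$

*Proof.* Put $\eta=1/20$. Let $\mathcal R$ consist of the indices $m+r<i\le N$ for which:

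(a) $\|\Pi_{l,j}\|\le N^\eta$ for $i-m\le j\le l\le i$, and $\|\Pi_{i,i-m}\|\le N^{-2}$;

(b) $|\epsilon_l|+|h_l|+\|V_l\|\le N^\eta$ for $i-m-r\le l\le i$;

(c) $|\widetilde D_l|\le N^{\eta-1/2}$ for $i-m-r\le l\le i$.

By Lemma A.1, the probability that (a) or (b) fails at a given $i$ is at most

$$
Cm^2N^{-\eta\kappa}+CN^{2\kappa}\varrho^m.
$$

By Theorem 3.1(i), at most $\widetilde O(N^{1-2\eta})$ indices $l$ have $|\widetilde D_l|>N^{\eta-1/2}$, and each excludes at most $m+r+1$ values of $i$. This proves the claim on the size of $\mathcal R$.

By Theorem 3.1(ii), we may assume that $|\widetilde\Delta|\le N^{\eta-1/2}$. Let $i\in\mathcal R$. Since $T^r=0$,

$$
\widetilde S_{i-m}=\sum_{j=1}^rT^{j-1}\big(\widetilde\Phi_{i-m-j}\tilde\theta-\Phi_{i-m-j}\theta_0\big),
$$

where $\widetilde\Phi_l=\Phi(\tilde g_l,\tilde z_l)$. By (b), (c) and (A.2), $|\widetilde S_{i-m}|\le1$ for large $N$. From (A.1) and (2.4),

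$$
\widetilde S_i-V_i\widetilde\Delta=\Pi_{i,i-m}\big(\widetilde S_{i-m}-V_{i-m}\widetilde\Delta\big)+\sum_{l=i-m}^{i-1}\Pi_{i,l+1}\widetilde R_l.
$$

Here $|\widetilde R_l|\le CN^{3\eta-1}$ by (A.2). Taking first coordinates,

$$
|\widetilde D_i-v_i'\widetilde\Delta|\le CmN^{4\eta-1}=CmN^{-4/5}.\tag{A.5}
$$

Next, for $i-m\le l\le i$, let $V_l^\circ=V_l-\Pi_{l,i-m}V_{i-m}$. This solves (2.4) started from zero at $i-m$, and $\|V_l^\circ\|\le2N^{2\eta}$. With $W_l$ as in (2.6) at $\tilde\xi$, the difference $E_l=W_l-V_l^\circ$ satisfies $E_{i-m}=0$ and

$$
E_{l+1}=A_lE_l+(\widetilde A_l-A_l)(V_l^\circ+E_l)+\widetilde\Phi_l-\Phi_l.
$$

Let $E^*=\max_l\|E_l\|$. Iterating, and using (a) and (A.2),

$$
E^*\le CmN^{3\eta-1/2}\big(2N^{2\eta}+E^*+1\big).
$$

For large $N$ this gives $E^*\le CmN^{5\eta-1/2}=CmN^{-1/4}$. Also $\|V_i^\circ-V_i\|\le N^{\eta-2}$. Thus $|\tilde v_i-v_i|\le CmN^{-1/4}$, uniformly on $\mathcal R$. Combining this with (c), (A.5) and Theorem 3.1(ii) proves the lemma. ∎

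## Appendix B. Proofs

*Proof of Theorem 3.1.* For $\xi\in\mathcal G_N$, let $x_i(\xi)=D_i(\xi)-b_0$. Then

$$
\mathcal L_N(\xi)-\sum_{i=1}^N\ell(\zeta_i)=\sum_{i=1}^NY_i(x_i(\xi)).
$$

The variable $x_i(\xi)$ is $\mathcal F_{i-1}$-measurable, and $\zeta_i$ is independent of $\mathcal F_{i-1}$. By Lemma A.4 and successive conditioning,

$$
E\exp\Big(\sum_{i=1}^N\big[c\varphi(x_i(\xi))-aY_i(x_i(\xi))\big]\Big)\le1.
$$

Markov's inequality and a union bound show that, with probability at least $1-1/N$,

$$
c\sum_{i=1}^N\varphi(x_i(\xi))\le a\Big(\mathcal L_N(\xi)-\sum_{i=1}^N\ell(\zeta_i)\Big)+CL^2\qquad\text{for all }\xi\in\mathcal G_N.\tag{B.1}
$$

With probability tending to one, some $\xi^\circ\in\mathcal G_N$ is within $C\pi_N$ of $\tau_{b_0}\xi_0$. Then $\tau_{-b_0}\xi^\circ$ is within $C\pi_N$ of $\xi_0$. Lemma A.3 and (2.3) give $\max_i|x_i(\xi^\circ)|\le1/N$. Since $\ell$ is $\frac12$-Lipschitz,

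$$
\mathcal L_N(\xi^\sharp)\le\mathcal L_N(\xi^\circ)+L^2\le\sum_{i=1}^N\ell(\zeta_i)+\tfrac12+L^2.
$$

Writing $x_i=x_i(\xi^\sharp)$, we conclude from (B.1) that

$$
\sum_{i=1}^N\varphi(x_i)=\widetilde O(1).\tag{B.2}
$$

We turn to Step 2, where $z_i^2(\xi^\sharp)=\epsilon_i^2e^{-b_0-x_i}$. By (B.2), only $\widetilde O(1)$ indices have $|x_i|>1$. At the other indices the truncation is inactive, with probability tending to one, by (A.4). Therefore, by the Cauchy–Schwarz inequality and (B.2),

$$
\sum_{i=1}^N\Big|\min\{z_i^2(\xi^\sharp),u_N\}-e^{-b_0}\epsilon_i^2\Big|\le\widetilde O(u_N)+C\sum_{i:|x_i|\le1}\epsilon_i^2|x_i|=\widetilde O(N^{1/2}).
$$

As $N^{-1}\sum_i\epsilon_i^2=1+O_P(N^{-1/2})$, we obtain $\tilde b+b_0=\widetilde O(N^{-1/2})$. Now $\widetilde D_i=x_i+b_0+\tilde b$ and $\varphi(x+y)\le4\varphi(x)+4\varphi(y)$. Part (i) follows. We also note that $|\tilde\theta|=\widetilde O(1)$.

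For part (ii), let $\widetilde U_i$ be $U_i$ with $(h,\epsilon)$ replaced by $(\tilde g,\tilde z)$. For $i>r$ we have $\tilde g_i=\widetilde U_i'\tilde\theta$ and $h_i=U_i'\theta_0$. Hence

$$
U_i'\widetilde\Delta=\widetilde D_i-(\widetilde U_i-U_i)'\tilde\theta.
$$

Let $\mathcal J$ be the set of $r<i\le N$ with $|\widetilde D_{i-j}|\le1$ for $0\le j\le r$. By part (i), it omits $\widetilde O(1)$ indices. The Cauchy–Schwarz inequality and part (i) give

$$
\sum_{i\in\mathcal J}|U_i'\widetilde\Delta|\le C(1+|\tilde\theta|)\sum_{l\le N:\,|\widetilde D_l|\le1}(1+|\epsilon_l|)|\widetilde D_l|=\widetilde O(N^{1/2}).\tag{B.3}
$$

By the ergodic theorem, $N^{-1}\sum_{i\le N}|U_i'a|\to E|U_0'a|$ almost surely. The convergence is uniform on the unit sphere, because these functions of $a$ have Lipschitz constants $N^{-1}\sum_i|U_i|\to E|U_0|$. By Lemma A.2, the limit is bounded away from zero there. Moreover, $\sum_{i\notin\mathcal J}|U_i|=\widetilde O(N^{1/2})$ by the Cauchy–Schwarz inequality. So, with probability tending to one, the left hand side of (B.3) is at least $cN|\widetilde\Delta|$. This proves part (ii). ∎

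*Proof of Theorem 3.2.* By Lemma A.2, $\Omega_N$ is positive definite, and

$$
\Omega_N\preceq\mu J_N^{-1}\preceq C\,\mathrm{Id}_d,\qquad\|\Omega_N^{-1}\|\le CK^4.\tag{B.4}
$$

We apply the Lipschitz bounds on $\mathcal R$, and the bounds (A.3) outside $\mathcal R$. Lemmas A.1 and A.6 then give

$$
\|\widetilde J-J_N\|+\|\widetilde I-I_N\|=\widetilde O(N^{-\alpha}).\tag{B.5}
$$

In particular, $\widetilde J$ is invertible with probability tending to one. Write $\tilde\psi_i=\psi(\tilde v_i)$. By (2.7),

$$
N\widetilde J(\widehat\theta_N-\theta_0)=\sum_{i=1}^N\tilde\psi_i\big(\tilde s_i-1+\tilde v_i'\widetilde\Delta\big).
$$

Let $\chi_i=1\{|\widetilde D_i|\le1\}$. By (A.4), with probability tending to one, $\tilde s_i=\epsilon_i^2e^{-\widetilde D_i}$ whenever $\chi_i=1$. On this event the right hand side equals $\sum_i\psi(v_i)(\epsilon_i^2-1)+T_1+T_2+T_3$, where

$$
\begin{aligned}
T_1&=\sum_{i=1}^N\big(\chi_ie^{-\widetilde D_i}\tilde\psi_i-\psi(v_i)\big)(\epsilon_i^2-1),\\
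T_2&=\sum_{i=1}^N\chi_i\tilde\psi_i\big(e^{-\widetilde D_i}-1+\tilde v_i'\widetilde\Delta\big),\\
T_3&=\sum_{i=1}^N(1-\chi_i)\tilde\psi_i\big(\tilde s_i-1+\tilde v_i'\widetilde\Delta\big).
\end{aligned}
$$

Consider $T_1$. For $\xi\in\Xi_N$, the vectors

$$
a_i(\xi)=\frac1{2K}\Big(1\{|D_i(\xi)|\le1\}e^{-D_i(\xi)}\psi(v_i(\xi))-\psi(v_i)\Big)
$$

are $\mathcal F_{i-1}$-measurable, and have norm at most one by (A.3). By Lemma A.6, $|a_i(\tilde\xi)|=\widetilde O(N^{-1/4})$ uniformly on $\mathcal R$. Thus $\sum_i|a_i(\tilde\xi)|^2=\widetilde O(N^{1-\alpha})$. Lemma A.5, applied to each coordinate, gives $T_1=\widetilde O(u_N)$.

In $T_2$, replacing $e^{-\widetilde D_i}-1$ by $-\widetilde D_i$ costs at most $CK\sum_i\chi_i\widetilde D_i^2=\widetilde O(1)$. After this replacement, the indices in $\mathcal R$ contribute $\widetilde O(N^{1/4})$, by Lemma A.6. Outside $\mathcal R$ we have no control of $\tilde v_i$, and it is here that the weights are essential. By (A.3), the Cauchy–Schwarz inequality and Theorem 3.1, these indices contribute at most

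$$
\sum_{i\notin\mathcal R}\big(K\chi_i|\widetilde D_i|+K^2|\widetilde\Delta|\big)=\widetilde O\big(N^{(1-\alpha)/2}\big)+\widetilde O\big(N^{1/2-\alpha}\big).
$$

Hence $T_2=\widetilde O(u_N)$.

The sum $T_3$ has $\widetilde O(1)$ nonzero terms, each of norm at most $K(u_N+1)+K^2|\widetilde\Delta|$. So $T_3=\widetilde O(u_N)$ as well. Since $E|\sum_i\psi(v_i)(\epsilon_i^2-1)|^2\le\mu K^2N$, these bounds and (B.5) prove (3.1).

Finally, consider the martingale differences

$$
X_{N,i}=(N\mu I_N)^{-1/2}\psi(v_i)(\epsilon_i^2-1).
$$

By Lemmas A.1 and A.2, the sum of their conditional covariance matrices tends to $\mathrm{Id}_d$ in probability. Also,

$$
\sum_{i=1}^NE|X_{N,i}|^{\nu/2}\le CK^{\nu/2}N^{1-\nu/4}\to0,
$$

which implies the Lindeberg condition. These are the two conditions of the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), so $\sum_iX_{N,i}\overset{\mathcal D}{\to}\mathcal N(0,\mathrm{Id}_d)$. By (3.1) and (B.4),

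$$
N^{1/2}\Omega_N^{-1/2}(\widehat\theta_N-\theta_0)=O_N\sum_{i=1}^NX_{N,i}+o_P(1),\qquad O_N=\Omega_N^{-1/2}J_N^{-1}(\mu I_N)^{1/2}.
$$

The matrices $O_N$ are non-random and orthogonal. Passing to subsequences along which they converge completes the proof. ∎

*Proof of Corollary 3.1.* In view of (B.4) and (B.5), the first claim follows once we show that $\tilde\mu\to\mu$ in probability. We compare $\tilde\mu$ with $N^{-1}\sum_i(\epsilon_i^2-1)^2$. By (A.4), the indices with $\chi_i=0$ contribute $\widetilde O(u_N^2/N)=o_P(1)$ to the difference. The others contribute at most

$$
\frac CN\sum_{i=1}^N(1+\epsilon_i^4)\chi_i|\widetilde D_i|\le C\Big(\frac1N\sum_{i=1}^N(1+|\epsilon_i|^\nu)\Big)^{4/\nu}\Big(\frac1N\sum_{i=1}^N\chi_i|\widetilde D_i|\Big)^{1-4/\nu}.
$$

Here we used Hölder's inequality and $\chi_i|\widetilde D_i|\le1$. The right hand side is $o_P(1)$ by Theorem 3.1(i). The two limit laws now follow from Theorem 3.2 and Slutsky's lemma. ∎

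*Proof of Corollary 3.2.* By dominated convergence, $J_N\to J$, $I_N\to J$ and $E|\psi(v_0)-v_0|^2\to0$. The martingale $N^{-1/2}\sum_i(\psi(v_i)-v_i)(\epsilon_i^2-1)$ has second moment $\mu E|\psi(v_0)-v_0|^2$. The result follows from Theorem 3.2. ∎

*Proof of Theorem 4.1.* Choose $\mathcal U$ and constants $0<c<1<C$, fixed for this proof, such that for all $\theta\in\mathcal U$ and all $z$,

$$
|\omega|\le C,\qquad-1\le\beta\le-c,\qquad c|z|\le\gamma z+\delta|z|\le C|z|.
$$

For a large constant $M$, consider the event

$$
\mathcal E=\{h_1\ge M,\ \ 1\le|\epsilon_1|\le2,\ \ i^{-2}\le|\epsilon_i|\le i\text{ for all }i\ge2\}.
$$

The variable $h_1$ is unbounded above and independent of $\{\epsilon_i,i\ge1\}$. The constraints on the $\epsilon_i$ are independent, each has positive probability, and their failure probabilities are summable. Hence $P(\mathcal E)>0$. On $\mathcal E$, (1.1) gives

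$$
|\ln y_i^2|\le k_i:=C_1(h_1+i),
$$

with a constant $C_1\ge1$ which does not depend on $M$.

We claim that on $\mathcal E$, for all $\theta\in\mathcal U$ and all even $i$,

$$
g_i\ge4k_{i+1}/c\qquad\text{and}\qquad g_{i+2}\ge g_i^2.\tag{B.6}
$$

Since $g_2\ge ce^{(h_1-x)/2}-C-|x|$, the first inequality holds at $i=2$ when $M$ is large. Suppose that it holds at $i$. Then $|y_i|e^{-g_i/2}\le1$, so that

$$
g_{i+1}\le2C-cg_i\le-cg_i/2.
$$

Hence $\beta g_{i+1}\ge0$, and, again for large $M$,

$$
g_{i+2}\ge c\exp\big(cg_i/4-k_{i+1}/2\big)-C\ge c\exp(cg_i/8)-C\ge g_i^2.
$$

As $k_{i+3}\le2k_{i+1}$ and $g_i\ge2$, the first inequality also holds at $i+2$. This proves (B.6).

Every summand of $\mathcal Q_N$ is at least $1+\ln y_i^2\ge-k_i$, and also at least $g_i$. Using the second bound at the last even index, we get on $\mathcal E$

$$
\inf_{\theta\in\mathcal U}\mathcal Q_N(\theta)\ge2^{2^{\lfloor N/2\rfloor-1}}-Nk_N.
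$$

At a point with $\gamma=\delta=0$ and $|\beta|<1$, the sequence $g_i$ is bounded, so $\mathcal Q_N=O(Ne^{k_N})$ there. This is smaller for all large $N$. ∎

*Proof of Theorem 4.2.* Since $E\ln^+|A_0|<\infty$ and $\lambda\ge0$, we have $E|\ln|A_0||<\infty$. Thus, with probability one, $A_i\neq0$ for all $i$, $|\epsilon_i|\le i$ eventually, and

$$
i^{-1}\ln|A_i|\to0,\qquad i^{-1}\sum_{j\le i}\ln|A_j|\to\lambda.
$$

Fix such a path. At $\theta_0$,

$$
D_{i+1}=\beta_0D_i+w(\epsilon_i)(e^{-D_i/2}-1).
$$

The right hand side is a real analytic function of $D_i$ with derivative $A_i\ne0$ at the origin, so each point has at most countably many preimages. Hence, for all but countably many $x$, we have $D_i\ne0$ for all $i$.

Suppose that, for such an $x$, $|D_i|\le e^{-ci}$ for some $c>0$ and all large $i$. Then

$$
D_{i+1}/D_i=A_i+O(|\epsilon_i||D_i|)=A_i(1+o(1)).
$$

It follows that $i^{-1}\ln|D_i|\to\lambda\ge0$, which is a contradiction. ∎
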